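\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Chordality of Clutters\\ with Vertex Decomposable Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikseresht proved that a $d$-dimensional uniform clutter is chordal whenever the Alexander dual of its clique complex
is vertex decomposable. We give a short and self-contained proof of this theorem. Instead of deleting simplicial
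subcircuits one at a time and following the dual through these deletions, we order all $d$-element sets of vertices
so that, among the cliques with any given first $d$-subset, there is a largest one. Such an order certifies
chordality, and it is obtained from a vertex decomposition by concatenation.
\end{abstract}

\section{Introduction}

Throughout, all sets are finite and $S=K[x_1,\ldots,x_n]$ is a polynomial ring over a field $K$. A squarefree monomial
ideal of $S$ generated in a single degree is described by a uniform clutter, and one would like to recognize from the
clutter whether the ideal has a linear resolution. For quadratic ideals this was achieved by Fr\"oberg \cite{froberg}:
the resolution is linear exactly when the complementary graph is chordal. In higher degrees, Bigdeli, Yazdan Pour and
Zaare-Nahandi \cite{BYZ} studied the clutters that can be emptied by successive deletions of simplicial subcircuits.
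They proved that the ideal of the complement of such a \emph{chordal} clutter has a linear resolution, whatever the
field.

In the opposite direction, Nikseresht \cite[Theorem 3.10]{Nik} showed that a clutter is chordal if its clique complex
has a vertex decomposable Alexander dual. Bigdeli and Faridi \cite[Theorem 5.2]{BF} extended this to nonpure complexes
by applying Nikseresht's theorem to pure skeleta. Benedetti and Bolognini \cite{BB} showed that vertex decomposability
cannot be weakened to shellability. A recent account of the various notions of chordality, in which the present one is
called ridge-chordality, is given in \cite{BP}.

The only proof of the theorem that we know in the literature is the original one. It lifts a simplicial subcircuit
from the link of a shedding vertex, deletes it, and checks that the vertex is still shedding in the dual of the new
clutter. This is iterated in an induction on the circuits, nested in an induction on the vertices, whose base case
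relies on a result of \cite{BYZ}. Here we work with a condition on the clique complex of the original clutter alone,
the existence of a \emph{perfect order}. It passes through a vertex decomposition without any of these steps, and the
resulting proof uses nothing beyond the definitions.

The ingredients have close relatives in earlier work. The blocks of a perfect order are intervals of the kind removed
by Wegner's $d$-collapses \cite{wegner}. Such intervals are used in \cite[Section 2]{BHYZ} to count the cliques of a
chordal clutter, and chordality is shown in \cite[Theorem 3.4]{BF} to be equivalent to $d$-collapsibility of the
clique complex. Concatenating orders for a deletion and a link is the standard way to shell a vertex decomposable
complex \cite{PB}, and Tancer \cite[Proposition 1.2]{tancer} treats $d$-collapses in the same way. As in \cite{Nik},
the sets containing the shedding vertex are handled first.

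Section 2 collects the definitions. In Section 3 we introduce perfect orders, prove the theorem, and compare the
argument with the earlier one.

\section{Preliminaries and notation}

Let $V$ be a set of vertices and $d\geq 0$ an integer. A \emph{$d$-subset} is a subset with $d$ elements. We abbreviate
$A\cup\{v\}$ to $Av$, and in examples $\{1,2,3\}$ to $123$.

\paragraph{Clutters.}
A \emph{$d$-clutter} (or $d$-dimensional uniform clutter) $\cc$ on $V$ is a family of $(d+1)$-subsets of $V$, its
\emph{circuits}. The remaining $(d+1)$-subsets form the clutter $\overline{\cc}$, and we put
$\cc^\vee=\{V\sm F\mid F\in\overline{\cc}\}$. A \emph{clique} of $\cc$ is a subset of $V$ containing no member of
$\overline{\cc}$. For a $d$-subset $e$ of $V$, let
\[
\N_\cc[e]=e\cup\{x\in V\mid ex\in\cc\},\qquad \cc-e=\{F\in\cc\mid e\not\se F\}.
\]
If $e$ lies in some circuit and $\N_\cc[e]$ is a clique, then $e$ is a \emph{simplicial maximal subcircuit} of $\cc$.
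We say that $\cc$ is \emph{chordal} if there is a sequence $e_1,\ldots,e_t$, with $t\geq0$, such that each $e_i$ is a
simplicial maximal subcircuit of $\cc-e_1-\cdots-e_{i-1}$ and $\cc-e_1-\cdots-e_t=\emptyset$.

\paragraph{Simplicial complexes.}
A \emph{simplicial complex} $\Gamma$ on $V$ is a family of subsets of $V$, its \emph{faces}, which is closed under
taking subsets. Its maximal faces are its \emph{facets}. A vertex need not lie in any face, and we allow the
\emph{void} complex, which has no faces. The \emph{Alexander dual} of $\Gamma$ is
$\Gamma^\vee=\{A\se V\mid V\sm A\notin\Gamma\}$.

We write $\gen{\cc^\vee}$ for the complex on $V$ whose facets are the members of $\cc^\vee$, and $\Delta(\cc)$ for the
complex of cliques of $\cc$. Since $F\se A$ if and only if $V\sm A\se V\sm F$, these two complexes are dual to each
other:
\begin{equation}\label{dual}
\Delta(\cc)=\gen{\cc^\vee}^\vee.
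\end{equation}

The \emph{deletion} and the \emph{link} of $v\in V$ are the following complexes on $V\sm\{v\}$:
\[
\Gamma-v=\{F\se V\sm\{v\}\mid F\in\Gamma\},\qquad \link_\Gamma v=\{F\se V\sm\{v\}\mid Fv\in\Gamma\}.
\]
The vertex $v$ is \emph{shedding} if no facet of $\Gamma-v$ belongs to $\link_\Gamma v$. Equivalently, every facet of
$\Gamma-v$ is a facet of $\Gamma$, since $v$ is the only vertex by which it could be enlarged. The complex $\Gamma$ is
\emph{vertex decomposable} if it has at most one facet, or if it has a shedding vertex whose deletion and link are
vertex decomposable. This is the definition used in \cite{Nik}, except that we also admit the void complex.

\section{Vertex decompositions give perfect orders}

An ordering of the vertices of a graph is a perfect elimination ordering precisely when, for every vertex $v$, one of
the cliques beginning with $v$ contains all the others. We ask the same of an ordering of the $d$-subsets.

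\begin{defn}
Let $\Delta$ be a simplicial complex on $V$, and let $e_1,\ldots,e_m$ be an ordering of all $d$-subsets of $V$. The
\emph{block} of $e_i$ is
\[
\{A\in\Delta\mid e_i\se A\text{ and }e_j\not\se A\text{ for all }j<i\}.
\]
The ordering is a \emph{perfect $d$-order} of $\Delta$ if every block has a largest member, that is, a member
containing all the others.
\end{defn}

\begin{ex}\label{ex1}
Let $\cd=\{123,124,134,234,345\}$ on $\{1,\ldots,5\}$. The first row below is a perfect $2$-order of $\Delta(\cd)$, and
the second row gives the largest member of each block.
\[
\begin{array}{cccccccccc}
15&25&35&45&14&24&34&13&23&12\\ \hline
15&25&345&45&1234&234&34&123&23&12
\end{array}
\]
No perfect order begins with $34$, since the first block would then contain the two facets $1234$ and $345$.
\end{ex}

\begin{lem}\label{criterion}
Let $\cc$ be a $d$-clutter. If $\Delta(\cc)$ has a perfect $d$-order, then $\cc$ is chordal.
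\end{lem}
\begin{proof}
Let $e_1,\ldots,e_m$ be the order, and put $\cc_0=\cc$ and $\cc_i=\cc_{i-1}-e_i$. Every circuit contains some $e_i$, so
$\cc_m=\emptyset$. Let $M$ be the largest member of the block of $e_i$. It is a clique of $\cc$ containing no $e_j$
with $j<i$, hence a clique of $\cc_{i-1}$. Each circuit of $\cc_{i-1}$ containing $e_i$ belongs to the block of $e_i$,
so $\N_{\cc_{i-1}}[e_i]\se M$. Thus either $e_i$ is a simplicial maximal subcircuit of $\cc_{i-1}$, or it lies in no
circuit of $\cc_{i-1}$. In the second case $\cc_i=\cc_{i-1}$, and we drop $e_i$ from the sequence.
\end{proof}

\begin{prop}\label{order}
Let $d\geq0$, and let $\Gamma$ be a vertex decomposable complex on $V$ in which every facet omits exactly $d+1$
vertices of $V$. Then $\Gamma^\vee$ has a perfect $d$-order.
\end{prop}
\begin{proof}
If $d=0$, the facets of $\Gamma$ are the sets $V\sm\{r\}$ with $r$ in some $R\se V$. Then $\Gamma^\vee$ consists of all
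subsets of $V\sm R$, so $V\sm R$ is the largest member of the only block. If $d>|V|$, there is nothing to order. So
assume $1\leq d\leq|V|$ and argue by induction on $|V|$, for all $d$ at once.

Choose a shedding vertex $v$ such that $\Gamma_1=\Gamma-v$ and $\Gamma_2=\link_\Gamma v$ are vertex decomposable. This
is possible also when $\Gamma$ has at most one facet: then some vertex $v$ lies in no face, its deletion has the same
faces as $\Gamma$, and its link is void. Put $W=V\sm\{v\}$. A facet of $\Gamma_1$ is a facet of $\Gamma$, so it omits
exactly $d$ vertices of $W$. If $F$ is a facet of $\Gamma_2$, then $Fv$ is a facet of $\Gamma$, so $F$ omits exactly
$d+1$ vertices of $W$. By induction, with duals taken on $W$, there are a perfect $(d-1)$-order $e_1,\ldots,e_s$ of
$\Gamma_1^\vee$ and a perfect $d$-order $f_1,\ldots,f_t$ of $\Gamma_2^\vee$. We order the $d$-subsets of $V$ as
\[
e_1v,\ \ldots,\ e_sv,\ f_1,\ \ldots,\ f_t.
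\]
For $A\se W$, the complements of $Av$ and $A$ in $V$ are $W\sm A$ and $(W\sm A)v$. Hence
\begin{equation}\label{split}
Av\in\Gamma^\vee\iff A\in\Gamma_1^\vee,\qquad\qquad A\in\Gamma^\vee\iff A\in\Gamma_2^\vee.
\end{equation}
By the first equivalence, the block of $e_iv$ in $\Gamma^\vee$ is the block of $e_i$ in $\Gamma_1^\vee$ with $v$ added
to each member. A set containing $f_j$ contains some $e_i$, so it contains none of $e_1v,\ldots,e_sv$ exactly when it
avoids $v$. By the second equivalence, the block of $f_j$ in $\Gamma^\vee$ is therefore its block in $\Gamma_2^\vee$.
So every block has a largest member.
\end{proof}

Nikseresht's theorem now follows.

\begin{thm}[{\cite[Theorem 3.10]{Nik}}]\label{main}
Every $d$-clutter $\cc$ for which $\gen{\cc^\vee}$ is vertex decomposable is chordal.
\end{thm}
\begin{proof}
Each facet of $\gen{\cc^\vee}$ omits exactly $d+1$ vertices. By \eqref{dual} and Proposition \ref{order}, $\Delta(\cc)$
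has a perfect $d$-order, and Lemma \ref{criterion} applies.
\end{proof}

\begin{ex}
With $\cd$ as in Example \ref{ex1}, let $\cc=\cd\cup\{126,346\}$ on $\{1,\ldots,6\}$. This is the clutter of
\cite[Example 3.4]{Nik}, and $6$ is a shedding vertex of $\Gamma=\gen{\cc^\vee}$. Here $\Gamma_1^\vee$ is the clique
complex of the graph $\{12,34\}$ on $\{1,\ldots,5\}$, which has the perfect $1$-order $1,2,3,4,5$, and
$\Gamma_2^\vee=\Delta(\cd)$. So $16,26,36,46,56$, followed by the order of Example \ref{ex1}, is a perfect $2$-order of
$\Delta(\cc)$. Dropping the pairs whose deletion removes nothing leaves the sequence $16,36,35,14,24,13$ of simplicial
maximal subcircuits, which empties $\cc$.
\end{ex}

We finish by explaining why the auxiliary results of the earlier proof are not needed.

\begin{rem}
The intermediate clutters $\cc_i$ occur only in Lemma \ref{criterion}, where there are no duals. So we never have to
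show that a shedding vertex survives the deletion of a subcircuit \cite[Lemma 3.5]{Nik}, and there is no inner
induction on circuits \cite[Lemma 3.7]{Nik}. The passage between a clutter and its link, including the lifting of
simplicial subcircuits \cite[Lemma 3.3]{Nik}, is replaced by \eqref{split}, which holds for every vertex of every
complex. The shedding property serves only to count the vertices omitted by a facet of $\Gamma-v$. Also, the induction
runs through simplices and the void complex instead of stopping at a simplex. As a result, the chordality of complete
clutters \cite[Corollary 3.11]{BYZ} and of complete clutters minus a circuit \cite[Lemma 3.9]{Nik}, which are inputs
to the original proof, become special cases of Theorem \ref{main}.

One could also reach the theorem through $d$-collapsibility, using \cite[Proposition 1.2]{tancer} and
\cite[Theorem 3.4]{BF}. The latter result requires refining and reordering an arbitrary sequence of $d$-collapses. A
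perfect order consists of $d$-subsets from the start, so this conversion is avoided as well.
\end{rem}

\end{document}
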